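\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{problem}[theorem]{Problem}

\setlist{noitemsep}

\title{\textbf{Every cubic graph has a bisection inducing isomorphic linear forests}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A \emph{bisection} of a graph is a $2$--colouring of its vertices with colour classes of equal size. Ando conjectured in the 1990's that {\em every cubic graph has a bisection whose colour classes induce isomorphic subgraphs}. Das, Pokrovskiy and Sudakov proved this for sufficiently large connected graphs. Abreu, Goedgebeur, Labbate and Mazzuoccolo conjectured that {\em the two subgraphs can be taken to be linear forests} (the Strong Ando Conjecture), and asked whether paths on at most four vertices always suffice.

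In this paper, we prove both conjectures for all cubic graphs and we answer the question in the affirmative. More precisely, every connected cubic graph other than the Petersen graph has a bisection with isomorphic parts, each of which consists of isolated vertices, isolated edges and at most one path on three vertices. Neither this path nor the exception can be avoided.
\end{abstract}

\section{Introduction}\label{intro}

Graphs in this paper are finite and have no loops or parallel edges. We write $N(v)$ for the set of neighbours of a vertex $v$, and $N[v]=N(v)\cup\{v\}$. A {\em linear forest} is a disjoint union of paths.

By a {\em colouring} we mean any assignment of the colours black and white to the vertices of a graph. Its {\em parts} are the subgraphs induced by the two colour classes, and their connected components are the {\em monochromatic components}. A colouring is a {\em bisection} if the two classes have equal size, and a {\em $k$--bisection} if, in addition, no monochromatic component has more than $k$ vertices.

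Our subject is the following conjecture, which Ando made in the 1990's (see~\cite{AGLM}).

\begin{conjecture}[Ando]\label{ando}
Every cubic graph has a bisection with isomorphic parts.
\end{conjecture}

The parts of a $2$--bisection of a cubic graph are always isomorphic (cf.\ Proposition~\ref{count}). Ban and Linial~\cite{BL} showed that $3$--edge colourable cubic graphs have $2$--bisections, and conjectured the same for all connected bridgeless cubic graphs other than the Petersen graph. This cannot settle Conjecture~\ref{ando}, because Esperet, Mazzuoccolo and Tarsi~\cite{EMT} constructed infinitely many connected cubic graphs with no $2$--bisection. They also proved that a $3$--bisection always exists, but its parts need not be isomorphic.

Abreu, Goedgebeur, Labbate and Mazzuoccolo~\cite{AGLM} checked Ando's Conjecture on the known graphs without a $2$--bisection and, by computer, up to $32$ vertices. On this evidence they proposed two stronger statements.

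\begin{conjecture}[Strong Ando Conjecture~\cite{AGLM}]\label{strongando}
Every cubic graph has a bisection whose parts are isomorphic linear forests.
\end{conjecture}

\begin{problem}[\cite{AGLM}]\label{four}
Can the bisection in Conjecture~\ref{strongando} always be chosen to be a $4$--bisection?
\end{problem}

The strongest general result so far is due to Das, Pokrovskiy and Sudakov~\cite{DPS}, who used a probabilistic argument to prove Conjecture~\ref{ando} for all sufficiently large connected cubic graphs. To our knowledge, Conjecture~\ref{strongando} and Problem~\ref{four} were open even for those graphs. We settle all three statements, with no assumption on order or connectivity.

\begin{theorem}\label{main}
Let $G$ be a connected cubic graph other than the Petersen graph. Then $G$ has a bisection with isomorphic parts, each of which consists of isolated vertices, isolated edges and at most one path on three vertices.
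\end{theorem}

\begin{corollary}\label{all}
Every cubic graph has a $4$--bisection whose parts are isomorphic linear forests, each with at most one component of order greater than two. In particular, Conjectures~\ref{ando} and~\ref{strongando} are true, and Problem~\ref{four} has a positive answer.
\end{corollary}

Both statements are best possible. The path on three vertices is needed for the graphs of~\cite{EMT}, and the Petersen graph has no $3$--bisection with isomorphic parts~\cite{AGLM}. Our proof does not use the Ban--Linial Conjecture or any computation.

In method, the closest earlier work is the following recent theorem of Mamleev and Shapko, proved independently by Hao, Luo and M\'a\v{c}ajov\'a.

\begin{theorem}[\cite{MS,HLM}]\label{quasi}
Every cubic graph has a colouring in which all monochromatic components have order at most two and the sizes of the colour classes differ by at most two.
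\end{theorem}

We borrow from both proofs. Lemma~\ref{marked} is taken from~\cite{HLM}, and Lemma~\ref{chain} describes the repair chains of~\cite{MS}. The idea of comparing the stable colourings that can be reached from a common colouring, with which the proof of Proposition~\ref{hubexists} begins, is also from~\cite{HLM}. Our contribution is to determine exactly how this argument can fail to produce the bisection of Theorem~\ref{main}. It can only fail at a certain claw, whose centre we call a hub. (The same claw is used in~\cite{MS} to show that a bound on imbalances is sharp.) We then show that one hub forces others, until they make up the Petersen graph.

The paper has the following structure. Section~\ref{switching} collects the basic facts on switching colours. In Section~\ref{hubs} we find a hub and study its surroundings. In Section~\ref{proofs} we prove Theorem~\ref{main} and Corollary~\ref{all}. Finally, Section~\ref{related} discusses other degrees.

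\section{Switching colours}\label{switching}

Let $c$ be a colouring of a cubic graph. We denote by $\delta(c)$ the number of black vertices minus the number of white vertices. This number is even. The {\em inner degree} of a vertex is the number of neighbours that share its colour. A vertex is {\em single} if its inner degree is $0$, {\em paired} if it is $1$, and {\em bad} otherwise. The {\em partner} of a paired vertex is its neighbour of the same colour. A colouring without bad vertices is {\em stable}, so the $2$--bisections are the stable bisections.

The following counting argument is used in~\cite{AGLM} for $2$--bisections.

\begin{proposition}\label{count}
Suppose that, in a bisection of a cubic graph, the black components of order at least three and the white components of order at least three form isomorphic graphs. Then the two parts are isomorphic.
\end{proposition}

\begin{proof}
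The two classes have the same degree sum, and each edge between them contributes one to each sum. So the parts have equally many edges. Hence they have equally many isolated edges, and then also equally many isolated vertices.
\end{proof}

\begin{definition}
A bisection is {\em good} if it has no bad vertex, or if it has exactly one bad vertex of each colour and both have inner degree $2$.
\end{definition}

In a good bisection, the component of a bad vertex is a path on three vertices. By Proposition~\ref{count}, a good bisection has all the properties required in Theorem~\ref{main}.

For a set $S$ of vertices, let $c^S$ be the colouring obtained from $c$ by {\em switching} $S$, that is, by changing the colour of every vertex of $S$. We write $c^{u,v}$ for $c^{\{u,v\}}$, and so on. Only the edges with exactly one end in $S$ change from monochromatic to bichromatic or conversely. Thus the only vertices that can become bad are the ends of the bichromatic edges of $c$ that leave $S$. All the verifications below rest on this remark.

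A {\em move} consists of switching one bad vertex $v$. Before the move, $v$ has at most one neighbour of the other colour. If this neighbour exists, we call it the {\em target} of the move. After the move $v$ is not bad, the inner degree of the target has grown by one, and no other inner degree has grown. A colouring obtained from $c$ by a possibly empty sequence of moves is a {\em descendant} of $c$, and a stable descendant is an {\em outcome} of $c$. Moves reduce the number of monochromatic edges, so every colouring has an outcome.

\begin{lemma}[{\cite[Lemma 3.1]{HLM}}]\label{marked}
Let $F$ be a set of monochromatic edges of a colouring $c$, of which $\beta$ are black and $\omega$ are white. Suppose that every vertex is incident with at most one monochromatic edge outside $F$. Then every outcome $c'$ of $c$ satisfies
$$\delta(c)-2\beta\le \delta(c')\le \delta(c)+2\omega .$$
\end{lemma}

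\begin{proof}
Consider a move at a vertex $v$, say black. Delete from $F$ the edges incident with $v$, of which there is at least one, and add the edge from $v$ to the target if there is a target. The new set satisfies the hypothesis in the new colouring. Now $\delta$ has dropped by two, $\beta$ has dropped by at least one, and $\omega$ has grown by at most one. So the new interval $[\delta-2\beta,\delta+2\omega]$ is contained in the old one. The interval always contains the current value of $\delta$, and the lemma follows.
\end{proof}

\begin{lemma}[cf.~\cite{MS}]\label{chain}
Consider a sequence of moves starting from a colouring $c$ with exactly one bad vertex $v$.
\begin{enumerate}
\item[(i)] After each move, only the target of that move can be bad, and in that case its inner degree is $2$.
\item[(ii)] The moves are made alternately at black and at white vertices. Thus $\delta$ alternates between $\delta(c)$ and $\delta(c)-2$ if $v$ is black, and between $\delta(c)$ and $\delta(c)+2$ if $v$ is white.
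\item[(iii)] A vertex which is single at some stage is never bad afterwards. It stays single unless it is the target of a move which produces a stable colouring.
\end{enumerate}
\end{lemma}

\begin{proof}
By induction, the vertex being switched is the only bad one. So the target is not bad before the move, and this gives (i). The target and the switched vertex have different colours before the move, which gives (ii). If the target is single, then it becomes paired and no bad vertex remains, which gives (iii).
\end{proof}

\section{Cubic graphs without a good bisection}\label{hubs}

Throughout this section, {\em $G$ is a cubic graph with no good bisection}, and all colourings are colourings of $G$. In particular, $\delta(c)\neq 0$ for every stable colouring $c$.

\begin{definition}
A {\em near--bisection} is a stable colouring $c$ with $\delta(c)=2$. In any colouring, a {\em link} is a black paired vertex whose two white neighbours are both single. These two neighbours are the {\em ends} of the link. A {\em hub} is a white vertex whose neighbours are three pairwise non--adjacent links.
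\end{definition}

The example to keep in mind is the Petersen graph. It arises from $K_4$ by subdividing each edge once and joining the new vertices on opposite edges. If the four old vertices are white and the six new ones are black, we get a near--bisection with four hubs and six links.

\begin{lemma}\label{spare}
Let $c$ be a colouring with $\delta(c)=2$ and exactly one bad vertex $u$. If $u$ is black and has inner degree $2$, then every link of $c$ is adjacent to $u$.
\end{lemma}

\begin{proof}
Let $s$ be a link which is not adjacent to $u$. In the bisection $c^s$, the vertex $s$ is white of inner degree $2$, its two ends are paired, and $u$ is unaffected. So $c^s$ is good, a contradiction.
\end{proof}

\subsection{Finding a hub}

\begin{proposition}\label{hubexists}
The graph $G$ has a near--bisection with a hub.
\end{proposition}

\begin{proof}
Call a colouring {\em positive} if all its outcomes have $\delta>0$, {\em negative} if they all have $\delta<0$, and {\em ambiguous} otherwise. Since $G$ is cubic, if two colourings differ at exactly one vertex, then that vertex is bad in one of them. Thus one is a descendant of the other, and they have a common outcome. We can pass from a stable colouring to the colouring with the two colours exchanged by switching one vertex at a time, and these two colourings have opposite signs. Hence an ambiguous colouring exists.

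Let $f$ be an ambiguous colouring with as few monochromatic edges as possible. For each bad vertex $v$ of $f$, the colouring $f^v$ is positive or negative, and we give $v$ the same sign. Both signs occur because $f$ is ambiguous.

Let $u$ and $v$ be bad vertices of opposite signs, so that $f^u$ and $f^v$ have no common descendant. If $u$ and $v$ are not joined by a monochromatic edge, or if both have inner degree $3$, then each remains bad when the other is switched. Then $f^{u,v}$ is a common descendant, which is impossible. So $uv$ is a monochromatic edge. Suppose that $u$ has inner degree $3$ and $v$ has inner degree $2$. Starting from $f^v$, we can make a move at $u$ and then a move at $v$. We arrive at $f^u$, which is again impossible.

Consequently, all bad vertices of $f$ have inner degree $2$, and every positive one is joined to every negative one by a monochromatic edge. So there are at most two of each sign, and they all lie in one monochromatic component. By exchanging the colours, and with them the signs, we may assume that this component is black. It is a path on four or five vertices or a cycle on three or four vertices. In each case, deleting two suitable edges from it leaves a graph of maximum degree at most one. By Lemma~\ref{marked}, all outcomes of $f$ have $\delta$ between $\delta(f)-4$ and $\delta(f)$. Since $f$ is ambiguous, $\delta(f)=2$.

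Hence $f^v$ is a bisection for every bad vertex $v$ of $f$. It has at most one bad vertex of each colour, and these have inner degree $2$. It has a black one if and only if another bad vertex of $f$ is not adjacent to $v$. It has a white one if and only if the white neighbour of $v$ is paired in $f$. As $f^v$ is not good, exactly one of these two things happens. By Lemma~\ref{chain}(ii), the first makes $v$ negative and the second makes $v$ positive.

It follows that there are two non--adjacent negative vertices $v$ and $v'$, whose white neighbours are single. There is also a positive vertex $u$, which is adjacent to all other bad vertices and whose white neighbour $y$ is paired. Since $u$ has inner degree $2$, the only bad vertices are $u$, $v$ and $v'$. The vertex $y$ is paired, so it is adjacent to neither $v$ nor $v'$. Let $a$ be the black neighbour of $y$ other than $u$, and note that $a$ is not bad in $f$.

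Put $c=f^{u,y}$, so that $\delta(c)=2$. In $c$, both $u$ and the former partner of $y$ are white and single, and $v,v',y$ are pairwise non--adjacent links. Thus $u$ is a hub. The only vertex that can be bad is $a$, and its inner degree is at most $2$. If $a$ were bad, then by Lemma~\ref{spare} it would be adjacent to the three black vertices $v,v',y$, a contradiction. So $c$ is a near--bisection.
\end{proof}

\subsection{The ends of a link}\label{ends}

Let $c$ be a near--bisection, let $t$ be a link with ends $p$ and $q$, and write $N(p)=\{t,y,y'\}$. These three vertices are black. We say that one of them is {\em tied} if it has a black neighbour outside $N(p)$. Since $c$ is stable, a tied vertex has no neighbour in $N(p)$. The end $p$ of $t$ is called
\begin{itemize}
\item {\em open}, if neither $y$ nor $y'$ has a black neighbour other than $t$;
\item {\em closed}, if both $y$ and $y'$ are tied;
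\item {\em half--open}, otherwise.
\end{itemize}

\begin{lemma}\label{three}
Suppose that $y$ has a black neighbour other than $t$, and let $w$ be the white neighbour of $y$ other than $p$.
\begin{enumerate}
\item[(i)] If $y'$ is tied, then $w$ is single and $w\neq q$.
\item[(ii)] If $y'$ is not tied, then $w$ is paired or $w=q$. Moreover, $c^{t,p,y}$ is a bisection whose only bad vertex is $w$.
\end{enumerate}
\end{lemma}

\begin{proof}
The vertices $t$ and $y$ are not adjacent, so $t$, $p$ and $y$ are all paired in the bisection $c^{t,p,y}$. The only other vertices whose inner degree can grow are $q$, $w$ and $y'$. The black vertex $y'$ becomes bad if and only if it is tied. The white vertex $w$ becomes bad if and only if it is paired in $c$ or equal to $q$. In both cases the new inner degree is $2$. If $q\neq w$, then $q$ becomes paired. Since $c^{t,p,y}$ is not good, exactly one of $y'$ and $w$ becomes bad.
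\end{proof}

\begin{corollary}\label{hubfacts}
The following hold in every near--bisection.
\begin{enumerate}
\item[(i)] A closed end of a link is a hub.
\item[(ii)] The other ends of the three links at a hub are distinct.
\item[(iii)] If $p$ is a common end of two non--adjacent links whose other ends are distinct, then $p$ is a hub.
\end{enumerate}
\end{corollary}

\begin{proof}
If $y$ and $y'$ are tied, then $t,y,y'$ are pairwise non--adjacent, and $y$ and $y'$ are links by Lemma~\ref{three}(i). This proves (i). All links at a hub are tied, so (ii) also follows from Lemma~\ref{three}(i).

For (iii), let $t$ and $y$ be the two links. Then $w$ is single and $w\neq q$, so $y'$ is tied by Lemma~\ref{three}(ii). The partner of $y$ is therefore neither $t$ nor $y'$. So $y$ is tied as well, and (i) applies.
\end{proof}

\begin{lemma}\label{open}
If some link of a near--bisection $c$ has an open end, then $c$ has at most four links.
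\end{lemma}

\begin{proof}
Let $p$ be an open end of $t$. The colouring $c^{t,p}$ has $\delta=2$, and its only bad vertex is $p$, which is black of inner degree $2$. Suppose that a link $s$ of $c$ is neither a neighbour of $q$ nor the partner of $t$. As $p$ is open, $s$ is not adjacent to $p$. So $s$ is also a link of $c^{t,p}$, contrary to Lemma~\ref{spare}.
\end{proof}

At a half--open end we always choose the names so that $y$ has a black neighbour other than $t$ and $y'$ is not tied. This is possible: if one of the two is tied, we call it $y$, and otherwise we use the fact that the end is not open. Lemma~\ref{three}(ii) then applies, and we keep its notation $w$.

\subsection{Neighbouring hubs}

Let $z$ be a hub of a near--bisection $c$. In this subsection, $x_1,x_2,x_3$ are the links at $z$, the vertex $a_i$ is the partner of $x_i$, and $b_i$ is the end of $x_i$ other than $z$. By Corollary~\ref{hubfacts}(ii), these ten vertices are distinct. Two hubs are {\em neighbouring} if they are the ends of a link.

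Let $c^*$ be obtained from $c$ by switching all vertices outside $N[z]$. Half of these vertices are black, so $\delta(c^*)=2$. The edges $x_ia_i$ become bichromatic, the edges $x_ib_i$ become monochromatic, and no other edge changes. Thus $c^*$ is a near--bisection with hub $z$, in which the roles of $a_i$ and $b_i$ are exchanged. Clearly $(c^*)^*=c$.

\begin{lemma}\label{halfopen}
Suppose that $b_1$ is a half--open end of $x_1$, and let $y,y',w$ be as in Section~\ref{ends}. Then:
\begin{enumerate}
\item[(i)] $w$ is paired in $c$, and $y\in\{a_2,a_3\}$;
\item[(ii)] $y$ is a hub of $c^*$, and $w$ is not adjacent to $y'$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The $b_i$ are distinct, so $y\notin N(z)$ and $w\neq z$. By Lemma~\ref{three}(ii), $w$ is paired in $c$ and is the only bad vertex of the bisection $g=c^{x_1,b_1,y}$. Also $y\neq a_1$, since $y$ is not adjacent to $x_1$. Assume, for a contradiction, that $y\notin\{a_2,a_3\}$. Then in $g$
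$$
z,\ x_1,\ y,\ b_2,\ b_3 \ \text{ are white,}\qquad x_2,\ x_3,\ a_1,\ a_2,\ a_3,\ b_1 \ \text{ are black.}
$$
The vertex $w$ is none of these eleven. The vertices $b_2$ and $b_3$ are single in $g$, because they are adjacent to neither $x_1$ nor $y$.

Make the move at $w$, after which $y$ is single. Keep making moves, and stop as soon as the colouring is stable or its bad vertex is one of $a_1,a_2,a_3$. Let $h$ be the colouring reached.

None of the eleven vertices is switched on the way. For the $a_i$ this is the stopping rule, and for $y,b_2,b_3$ it is Lemma~\ref{chain}(iii). Each of $z,x_1,x_2,x_3,b_1$ has two neighbours of the other colour among the eleven, so it cannot be the first of them to be switched.

By Lemma~\ref{chain}(ii), a move at a black vertex leads to a bisection. This bisection cannot be stable, so it has a white bad vertex and we do not stop there. Hence the last move was made at a white vertex, and $\delta(h)=2$. By Lemma~\ref{chain}(iii), the white vertices $y,b_2,b_3$ are still single in $h$. There are two cases.

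\smallskip
{\sc Case 1:} $a_1$ is not bad in $h$. Switch $x_2$, $z$ and $x_3$. Then $z$ becomes single, and for $j=2,3$ the vertices $x_j$ and $b_j$ become partners. The inner degrees of $a_2$ and $a_3$, which were at most $2$, drop by one. We obtain a $2$--bisection, a contradiction.

\smallskip
{\sc Case 2:} $a_1$ is bad in $h$. By Lemma~\ref{chain}(iii), $a_1$ is not single in $g$. In passing from $c$ to $g$ it lost its partner $x_1$, and only $b_1$ became black. So $a_1$ is adjacent to $b_1$, that is, $y'=a_1$. Consider $h^{x_1,b_1}$, which has $\delta=2$. Here $x_1$, $b_1$ and $y$ are paired and $z$ is single. The only bad vertex is $a_1$, and it still has inner degree $2$. Now $x_2$ is a link which is not adjacent to $a_1$, contrary to Lemma~\ref{spare}.

\smallskip
(ii) Say $y=a_2$, so that $N(a_2)=\{x_2,b_1,w\}$. In $c^*$, the vertex $a_2$ is an end of the link $x_2$, and the partner of $b_1$ is $x_1$. The vertex $w$ has the same partner as in $c$, which is neither $x_2$ nor $b_1$. So this end is closed, and $a_2$ is a hub of $c^*$. The other end of its link $b_1$ is $y'$. By Corollary~\ref{hubfacts}(ii), $y'$ is not an end of its link $w$, so $y'$ and $w$ are not adjacent.
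\end{proof}

\begin{proposition}\label{twohubs}
The graph $G$ has a near--bisection with two neighbouring hubs.
\end{proposition}

\begin{proof}
Take $c$ and $z$ from Proposition~\ref{hubexists}, and suppose that no $b_i$ is a hub of $c$ and no $a_i$ is a hub of $c^*$. Apply Corollary~\ref{hubfacts}(i) and Lemma~\ref{halfopen} to both $c$ and $c^*$. They show that every $b_i$ is an open end of $x_i$ in $c$, and that every $a_i$ is an open end of $x_i$ in $c^*$.

The two neighbours of $a_i$ other than $x_i$ lie outside $N[z]$, and in $c^*$ they have no black neighbour other than $x_i$. Hence in $c$ they are white and single, so $a_i$ is a link of $c$. Thus $c$ has at least six links, contrary to Lemma~\ref{open}.
\end{proof}

\begin{proposition}\label{spread}
Let $z$ be a hub of a near--bisection $c$. If one of $b_1,b_2,b_3$ is a hub, then all three are.
\end{proposition}

\begin{proof}
Two neighbouring hubs share exactly one link, so $c$ has at least five links. By Lemma~\ref{open}, it has no open ends. Suppose that $b_1$ is not a hub. Then it is a half--open end of $x_1$, and by Lemma~\ref{halfopen} we may assume that $y=a_2$. Thus
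$$N(b_1)=\{x_1,a_2,y'\},\qquad N(a_2)=\{x_2,b_1,w\}.$$
Since $y'$ is not tied, it is single or equal to $a_1$. Let $u$ be the black neighbour of $w$ other than $a_2$. As $w$ is paired, neither $a_2$ nor $u$ is a link. We now construct two more near--bisections.

Let $c_1=c^{a_2,w}$, so that $\delta(c_1)=2$. In $c_1$ the vertices $a_2$, $b_1$ and $w$ are paired and $x_2$ is single. Only $u$ can be bad, and its inner degree is at most $2$. The only single white vertex of $c$ which is no longer single is $b_1$. Therefore:
\begin{enumerate}
\item[(1)] Every link of $c$ is a link of $c_1$, except for $x_1$, for $x_2$, and possibly for $a_1$ when $a_1$ is adjacent to $b_1$.
\end{enumerate}
So at least two links of $c$ are links of $c_1$. At most one of them is adjacent to $u$, because $c$ is stable. By Lemma~\ref{spare}, $u$ is not bad in $c_1$, and so $c_1$ is a near--bisection.

Let $c_2=c_1^{x_1,b_1}$. Here $x_1$ and $z$ become partners. So do $b_1$ and $y'$, because $y'$ is not adjacent to $w$ by Lemma~\ref{halfopen}(ii). Thus $c_2$ is a near--bisection too, and:
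\begin{enumerate}
\item[(2)] Every link of $c$ other than $x_1,x_2,x_3,a_1$ is a link of $c_2$. The vertices $x_2$ and $x_3$ are not links of $c_2$, since $z$ is paired.
\end{enumerate}
Let $j\in\{2,3\}$, and suppose that $b_j$ is a hub of $c$ which is not adjacent to $a_1$. By (2), its two links other than $x_j$ are links of $c_2$. They are non--adjacent and have distinct other ends, so $b_j$ is a hub of $c_2$ by Corollary~\ref{hubfacts}(iii). This is impossible, as $x_j$ is not a link of $c_2$. Hence:
\begin{enumerate}
\item[(3)] Every hub of $c$ among $b_2,b_3$ is adjacent to $a_1$.
\end{enumerate}
By hypothesis there is such a hub, so $a_1$ is a link of $c$. The same argument applies with any index in place of $1$, and gives:
\begin{enumerate}
\item[(4)] If $b_i$ is not a hub of $c$, then $a_i$ is a link of $c$, and $b_i$ is adjacent to some $a_j$ which is not a link of $c$.
\end{enumerate}

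Since $a_2$ is not a link, $b_2$ is a hub by (4). If $b_3$ were not a hub, then $a_1$ and $a_3$ would both be links, and $b_3$ would be adjacent to $a_2$. But the white neighbours of $a_2$ are $b_1$ and the paired vertex $w$. So $b_3$ is a hub as well. By (3), the ends of $a_1$ are $b_2$ and $b_3$, and therefore $a_1$ is not adjacent to $b_1$.

Now (1) shows that the two links at $b_2$ other than $x_2$ are links of $c_1$. By Corollary~\ref{hubfacts}(iii), $b_2$ is a hub of $c_1$. This contradicts the fact that $x_2$ is single in $c_1$.
\end{proof}

\section{The Strong Ando Conjecture}\label{proofs}

We can now prove the results stated in the Introduction.

\begin{proof}[Proof of Theorem~\ref{main}]
Let $G$ be a connected cubic graph with no good bisection. We show that $G$ is the Petersen graph.

By Proposition~\ref{twohubs}, there is a near--bisection $c$ with two neighbouring hubs. Let $Z$ be the set of all hubs of $c$ that have a neighbouring hub, let $L$ be the set of their links, and put $Q=Z\cup L$. By Proposition~\ref{spread}, both ends of every link in $L$ belong to $Z$. By Corollary~\ref{hubfacts}(ii), no two links in $L$ have the same pair of ends. So $Z$ and $L$ can be regarded as the vertices and edges of a simple cubic graph. In particular,
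$$|Z|\ge 4 \qquad\text{and}\qquad |L|=\tfrac32|Z|\ge 6.$$
Every edge of $G$ that leaves $Q$ joins a link in $L$ to its partner, and so it is monochromatic.

We claim that there is no such edge. Suppose that $x\in L$ has a partner $a\notin Q$. We define a set $S$ containing $a$ as follows.

\smallskip
{\sc Type I:} $a$ is not a link. Then $a$ has a paired white neighbour $p$, and we put $S=\{a,p\}$. In $c^S$ both $a$ and $p$ are paired. The only vertices that can be bad are the other white neighbour of $a$ and the other black neighbour of $p$, and their inner degrees are at most $2$.

\smallskip
{\sc Type II:} $a$ is a link. Since $a\notin L$, one of its ends, say $p$, is not a hub. This end is not open by Lemma~\ref{open}, so it is half--open. With $y$ and $w$ as in Section~\ref{ends}, put $S=\{a,p,y,w\}$. By Lemmas~\ref{three}(ii) and~\ref{chain}(i), $c^S$ has at most one bad vertex, and such a vertex is black of inner degree $2$.

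\smallskip
For both types $\delta(c^S)=2$. The set $S$ is connected by bichromatic edges of $c$, so it is disjoint from $Q$. In $c^S$ all vertices of $Z$ are still single. The members of $L$ whose partner lies in $S$ have become single, and all other members of $L$ are still links. In particular, no vertex of $Q$ is bad.

Call a member of $L$ {\em spoilt} if it is adjacent to a vertex of $S$ or to a bad vertex of $c^S$. That neighbour must be its partner in $c$. So the number of spoilt vertices is at most $|S|/2$ if $c^S$ has no black bad vertex, and at most $|S|/2+1$ otherwise. Note that $x$ is spoilt. There are three cases.

\smallskip
{\sc Case 1:} $c^S$ has a black bad vertex and no white one. At most three members of $L$ are spoilt, and any other member contradicts Lemma~\ref{spare}.

\smallskip
{\sc Case 2:} $c^S$ has a white bad vertex and no black one. Then $S$ is of Type~I, and only $x$ is spoilt. Choose $z\in Z$ not adjacent to $x$, and switch $z$ together with two of its links. These two become partners of their other ends, and $z$ becomes paired. The third link becomes a black bad vertex of inner degree $2$. The white bad vertex is unaffected, so we have a good bisection.

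\smallskip
{\sc Case 3:} $c^S$ has no bad vertex, or one of each colour. The latter only happens for Type~I, so in either situation at most two members of $L$ are spoilt. Two links in $L$ share at most one end. Hence $x$ has an end $z$ whose other two links $s$ and $s'$ are not spoilt. Switch $s$, $z$ and $s'$. Since $x$ is single in $c^S$, the vertices $z$ and $x$ become partners, while $s$ and $s'$ become partners of their other ends. No bad vertex is created and no existing one is affected, so again we have a good bisection.

\smallskip
This proves the claim. Since $G$ is connected, $V(G)=Q$. Then $2=\delta(c)=|L|-|Z|=|Z|/2$, so there are four hubs, say $z_1,\dots,z_4$, and every two of them share one link. Links at a common hub are non--adjacent. So, whenever $\{i,j,k,l\}=\{1,2,3,4\}$, the partner of the link with ends $z_i,z_j$ is the link with ends $z_k,z_l$. Label $z_i$ by $\{i,5\}$ and the link with ends $z_i,z_j$ by $\{k,l\}$. Two vertices are then adjacent exactly when their labels are disjoint, and $G$ is the Petersen graph.
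\end{proof}

\begin{proof}[Proof of Corollary~\ref{all}]
First consider the Petersen graph, with edges $u_iu_{i+1}$, $u_iv_i$ and $v_iv_{i+2}$ for $i\in\mathbb{Z}_5$. Colour $u_0,u_1,u_2,u_3,v_4$ black and the other vertices white. The black part consists of the path $u_0u_1u_2u_3$ and the isolated vertex $v_4$. The white part consists of the path $v_1v_3v_0v_2$ and the isolated vertex $u_4$.

Now let $G$ be any cubic graph. Give a $2$--bisection to each component that has one. By Theorem~\ref{quasi}, every other component has a near--bisection. Arrange these components in pairs, with at most one left over. In each pair, colour both components by near--bisections and exchange the two colours on one of them. If a component is left over, colour it as above if it is the Petersen graph, and by Theorem~\ref{main} otherwise.

The result is a bisection of $G$. Either it has no monochromatic component of order greater than two, or it has exactly one of each colour, and these are paths of the same order, three or four. By Proposition~\ref{count}, the parts are isomorphic.
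\end{proof}

\section{A related problem on regular graphs}\label{related}

Ando's Conjecture does not extend to any larger degree. For every $d\ge 5$, Feinsilber~\cite{F} constructed a $d$--regular graph of even order that has no bisection with isomorphic parts. For $d=4$, take the disjoint union of $K_5$ and the Cartesian product of two $5$--cycles. This graph has $30$ vertices and all its triangles lie in $K_5$, so in every colouring exactly one part contains a triangle. This example is disconnected, which leaves the following question.

\begin{problem}\label{quartic}
Does every connected $4$--regular graph of even order have a bisection with isomorphic parts?
\end{problem}

For line graphs of cubic graphs, a positive answer would follow from the connected case of Wormald's Conjecture. That conjecture asks for a partition of the edges of a cubic graph of order divisible by four into two isomorphic linear forests. It holds for large connected graphs~\cite{KLPY} and fails for some disconnected ones~\cite{S}. Our method does not settle the remaining connected cases.

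\end{document}
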